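\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\variety}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Stationary distributions and cyclic terms]{Stationary Distributions, Cyclic Terms,\\ and Taylor Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Barto and Kozik states that a finite idempotent algebra with a
Taylor term has a cyclic term of every prime arity greater than its size.
This paper gives a self-contained proof of about two pages, which uses neither
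absorption nor the theory of abelian algebras. Brouwer's theorem supplies a
probability distribution which is unchanged when the Taylor operation is applied
to independent samples. An eigenvalue argument shows that a linked relation
supporting such a distribution is a full product. The cyclic term is then found
by counting modulo the prime.
\end{abstract}

\maketitle

\section*{Introduction}

The Constraint Satisfaction Problem (CSP) over a finite template asks whether a
given system of constraints, built from the relations of the template, has a
solution. Feder and Vardi~\cite{FV} conjectured that each such problem is either
in P or NP-complete. Bulatov, Jeavons and Krokhin~\cite{BJK} proved
NP-completeness for core templates with no Taylor polymorphism, and
Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk20} found polynomial algorithms for all the
other cores.

The identities defining a Taylor operation~\cite{Taylor} are weak, and in
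applications one usually trades them for stronger ones. Mar\'oti and
McKenzie~\cite{MM} showed that a finite Taylor algebra has a weak near-unanimity
term. Barto and Kozik~\cite{BK} went further: such an algebra $\alg A$ has a
\emph{cyclic} term of every prime arity $p>|A|$.

Their proof begins with the Absorption Theorem. It continues with a study of
minimal absorbing subalgebras and a loop theorem for smooth digraphs, and ends
with a double induction on cyclic relations. An alternative proof is available
through Zhuk's strong subalgebras (see~\cite{Zhuk21} and
\cite[Section~3.1]{BBBKZ}). The shortest proofs known to us are those in the notes
of Brady~\cite[Section~4.1]{Brady} and Bodirsky~\cite[Section~14.2]{Bod}. They
simplify the final induction considerably, but they rest on previously developed
absorption theory and treat abelian algebras as a separate case.

In this paper we derive the cyclic term theorem directly from the Taylor
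identities. Call a probability distribution on an algebra \emph{stationary} if the
Taylor operation, applied to independent samples from it, returns a sample from
the same distribution. Our one structural result, the Independence Theorem, says
that a linked relation which is the support of a stationary distribution is a
full product. It follows that a subdirect power of a simple algebra $\alg B$
which is such a support has exactly $|B|^d$ elements for some $d$. For a prime
$p>|B|$ this number is not divisible by $p$, and this forces the cyclic shift to
have a fixed point. Outside elementary algebra and probability we need only the
diagonalization of a real quadratic form and Brouwer's fixed point theorem, and
the latter can be avoided (Remark~\ref{rem:brouwer}).

Several ingredients come from earlier work. Kun and Szegedy~\cite{KS} brought the
action of terms on distributions into the study of Taylor algebras. The closest
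precursor of the Independence Theorem is the correlation decay theorem of
Brown-Cohen and Raghavendra~\cite{BR}: iterating operations with a transitive
symmetry, such as cyclic ones, destroys imperfect correlations. There the symmetry
is a hypothesis, while here it is the goal. Their analysis also has to follow
marginals which change at every step, a difficulty which disappears at a fixed
point. The inequality in Claim~\ref{cl:additive} is Witsenhausen's tensorization
of maximal correlation~\cite{Wit}. Using its equality case to show that a function
is additive, and then that it depends on one variable, is a familiar device in
discrete Fourier analysis (see e.g.~\cite{ADFS}). The link between cyclic terms
and constant tuples in cyclic relations is from~\cite{BKMMN}. The congruence in
Corollary~\ref{cor:count} and the count modulo $p$ both occur
in~\cite[Section~4.1]{BK}, where the count settles one special case. Meyer and
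Opr\v sal~\cite{MO} applied a fixed point theorem, in a different way, to reprove
the Hell--Ne\v set\v ril theorem. What is new, as far as we know, is the passage
to a stationary distribution and the Independence Theorem. Together they make the
count work in every case.

\subsection*{Organization of the paper}
Section~\ref{sect:prelim} fixes the terminology. Section~\ref{sect:stationary}
introduces stationary distributions and proves the Independence Theorem. The
cyclic term theorem is proved in Section~\ref{sect:proof}. The two remaining
subsections are not needed for it: they recover the Absorption Theorem as a
consequence and comment on smaller arities.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation for sets}
Coordinates of tuples are numbered from zero. A relation
$R\subseteq A_0\times\dots\times A_{k-1}$ is \emph{subdirect} if it projects onto
every factor. We view $R\subseteq A\times B$ as a bipartite graph on the disjoint
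union of $A$ and $B$, and call a subdirect $R$ \emph{linked} if this graph is
connected. For $Q\subseteq A^2$, the $k$-fold relational composition of $Q$ with
itself is $Q^{\circ k}$.

\subsection{Algebras and varieties}
We use the basic notions of universal algebra as in~\cite{BS}. An algebra
$\alg A$ has universe $A$, and $\alg R\leq_S\alg A\times\alg B$ denotes a
subalgebra whose universe is subdirect. An algebra is \emph{simple} if it has
exactly two congruences. The variety generated by $\alg A$ satisfies the same
identities as $\alg A$.

\subsection{Taylor varieties}
A term $t$ is \emph{idempotent} in an algebra or variety if
$t(x,\dots,x)\approx x$ holds there. An algebra or variety is idempotent if all
terms are; in that case singletons are subuniverses. An idempotent $n$-ary term
$t$ is a \emph{Taylor term} if for each $j<n$ it satisfies some identity
\begin{equation}\tag{$T_j$}
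t(u_0,\dots,u_{n-1})\approx t(v_0,\dots,v_{n-1}),
\qquad u_i,v_i\in\{x,y\},\quad u_j=x,\quad v_j=y.
\end{equation}
A \emph{Taylor variety} is an idempotent variety with a Taylor term. An idempotent
term $c$ of arity $k\geq2$ is \emph{cyclic} if
$c(x_0,x_1,\dots,x_{k-1})\approx c(x_1,\dots,x_{k-1},x_0)$.

\subsection{Distributions}
All probability spaces are finite. A distribution on a set is \emph{positive} if
its support is the whole set. For a real random variable $U$ and any random
variable $W$,
\begin{equation}\label{eq:jensen}
\E\bigl[\,\E[U\mid W]^2\,\bigr]\leq\E[U^2],
\end{equation}
with equality if and only if $U$ is almost surely a function of $W$. We use
Brouwer's theorem in the following form: a continuous map of a nonempty compact
convex subset of $\RR^d$ into itself has a fixed point.

\section{Stationary distributions and the Independence Theorem}\label{sect:stationary}

Fix an $n$-ary symbol $t$ and identities $(T_0),\dots,(T_{n-1})$. A
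\emph{$t$-algebra} is a finite idempotent algebra which has $t$ as its only basic
operation and satisfies these identities. Subalgebras, finite products and
homomorphic images of $t$-algebras are $t$-algebras.

\subsection{Stationary distributions}
For a distribution $\mu$ on a $t$-algebra, let $t(\mu)$ be the distribution of
$t(X_0,\dots,X_{n-1})$, where the $X_i$ are independent samples from $\mu$.

\begin{defi}
A distribution $\mu$ is \emph{stationary} if $t(\mu)=\mu$. A $t$-algebra is
\emph{balanced} if it carries a positive stationary distribution.
\end{defi}

If $\mu$ has support $S$, then $t(\mu)$ has support $t(S,\dots,S)$. Thus
\emph{the support of a stationary distribution is a subuniverse}. If $h$ is a
homomorphism and $h(\mu)$ denotes the image distribution, then
$h(t(\mu))=t(h(\mu))$. Thus \emph{homomorphic images of balanced algebras are
balanced}.

\begin{thm}[Independence Theorem]\label{thm:indep}
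Let $\alg A,\alg B$ be $t$-algebras. If $\alg R\leq_S\alg A\times\alg B$ is linked
and balanced, then $R=A\times B$.
\end{thm}

\subsection{Proof of the Independence Theorem}
Let $(X,Y)$ be drawn from a positive stationary distribution on $R$. Since $R$ is
subdirect, $X$ and $Y$ have positive distributions on $A$ and $B$. We equip
$\RR^A$ with the inner product $\E[f(X)f'(X)]$ and $\RR^B$ with $\E[g(Y)g'(Y)]$,
and consider the linear map
\[
P\colon\RR^A\to\RR^B,\qquad (Pf)(b)=\E[f(X)\mid Y=b].
\]
It preserves means, and $P1=1$. By~\eqref{eq:jensen} we have $\|Pf\|\leq\|f\|$,
with equality only if $f$ is constant on the neighbors of each $b\in B$. As $R$ is
linked, equality holds only for constant $f$.

Diagonalize the quadratic form $\|Pf\|^2$ on the functions of mean zero, and
adjoin $e_0=1$. This gives an orthonormal basis $e_0,\dots,e_m$ of $\RR^A$ such
that $Pe_0,\dots,Pe_m$ are pairwise orthogonal and the numbers
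$\lambda_j=\|Pe_j\|^2$ satisfy
\[
1=\lambda_0>\lambda_1\geq\dots\geq\lambda_m\geq0 .
\]
If $\lambda_j=0$ for all $j\geq1$, then $Pf$ is constant for every $f$. Applied to
indicator functions this says that $X$ and $Y$ are independent, so $R=A\times B$.

Assume therefore, for a contradiction, that $\lambda:=\lambda_1>0$. Let $V$ be the
span of the $e_j$ with $\lambda_j=\lambda$. Every $f\in V$ has mean zero and
satisfies $\|Pf\|^2=\lambda\|f\|^2$. In particular, the nonzero members of $V$ are
not constant.

\begin{claim}\label{cl:additive}
For every $f\in V$ there are $f_0,\dots,f_{n-1}\in V$ such that
\begin{equation}\label{eq:additive}
f(t(x_0,\dots,x_{n-1}))=f_0(x_0)+\dots+f_{n-1}(x_{n-1})
\quad\text{for all }x_0,\dots,x_{n-1}\in A.
\end{equation}
\end{claim}

\begin{proof}
Let $(X_i,Y_i)$, $i<n$, be independent copies of $(X,Y)$, and write
$\bar X=(X_i)_{i<n}$ and $\bar Y=(Y_i)_{i<n}$. By stationarity we may take
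$X=t(\bar X)$ and $Y=t(\bar Y)$.

For $J=(j_0,\dots,j_{n-1})\in\{0,\dots,m\}^n$ put
$e_J(\bar x)=\prod_i e_{j_i}(x_i)$ and $\lambda_J=\prod_i\lambda_{j_i}$. The $e_J$
form a basis of $\RR^{A^n}$, orthonormal for the distribution of $\bar X$. Expand
$f\circ t=\sum_Jc_Je_J$. Then $\sum_Jc_J^2=\|f\|^2$ and
$c_{(0,\dots,0)}=\E[f(X)]=0$.

By independence, $\E[e_J(\bar X)\mid\bar Y]=\prod_i(Pe_{j_i})(Y_i)$. These random
variables are pairwise orthogonal, with second moments $\lambda_J$. Since $Y$ is a
function of $\bar Y$, inequality~\eqref{eq:jensen} for $U=\E[f(X)\mid\bar Y]$ and
$W=Y$ gives
\[
\lambda\sum_Jc_J^2=\E\bigl[\,\E[f(X)\mid Y]^2\,\bigr]
\leq\E\bigl[\,\E[f(X)\mid\bar Y]^2\,\bigr]=\sum_J\lambda_Jc_J^2 .
\]
But $\lambda_J\leq\lambda$ for every $J\neq(0,\dots,0)$, so $c_J\neq0$ implies
$\lambda_J=\lambda$. As $\lambda^2<\lambda$, such a $J$ has exactly one nonzero
entry $j$, and $\lambda_j=\lambda$. Grouping the terms by the position of this
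entry gives~\eqref{eq:additive}.
\end{proof}

Now choose a nonzero $f\in V$ which takes as few distinct values as possible, and
take $f_0,\dots,f_{n-1}$ from the claim. Since $t$ is onto, some $f_j$ is nonzero.
If it were the only one, then~\eqref{eq:additive} and the identity $(T_j)$ would
give $f_j(x)=f_j(y)$ for all $x,y\in A$, which is impossible. Hence $f_k$ is
nonzero, and so not constant, for some $k\neq j$.

By~\eqref{eq:additive}, the numbers $f_j(a)+\sum_{i\neq j}\max f_i$, for $a\in A$,
are values of $f$. So is $\sum_i\min f_i$, and it is smaller than all of them
because $\min f_k<\max f_k$. Thus $f_j$ takes fewer values than $f$. This
contradicts the choice of $f$ and proves Theorem~\ref{thm:indep}. \qed

\subsection{Subdirect powers of simple algebras}

\begin{cor}\label{cor:count}
Let $\alg B$ be a simple $t$-algebra. If $\alg R\leq_S\alg B^k$ is balanced, then
$|R|$ is a power of $|B|$.
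\end{cor}

\begin{proof}
Let $\alg R_i$ be the projection of $\alg R$ to the first $i$ coordinates. Then
$R_1=B$, and $\alg R_{i+1}\leq_S\alg R_i\times\alg B$ is balanced for each
$1\leq i<k$. The pairs of elements of $B$ with a common neighbor in $R_i$ form a
reflexive and symmetric subuniverse $Q$ of $\alg B^2$. Its transitive closure
$Q^{\circ|B|}$ is therefore a congruence of $\alg B$. If this congruence is the
equality, then every element of $R_i$ has exactly one neighbor, and
$|R_{i+1}|=|R_i|$. Otherwise it is $B^2$. Then $R_{i+1}$ is linked, and
$|R_{i+1}|=|R_i|\,|B|$ by Theorem~\ref{thm:indep}.
\end{proof}

\section{Cyclic terms in Taylor varieties}\label{sect:cyclic}

We can now prove the theorem of Barto and Kozik~\cite[Theorem~4.1]{BK}.

\begin{thm}\label{thm:cyclic}
For an idempotent variety $\variety V$ generated by a finite algebra $\alg A$, the
following conditions are equivalent.
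\begin{itemize}
\item $\variety V$ is a Taylor variety;
\item $\variety V$ (equivalently, $\alg A$) has a cyclic term;
\item $\variety V$ (equivalently, $\alg A$) has a $p$-ary cyclic term for each
prime $p>|A|$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:cyclic}}\label{sect:proof}
The third condition implies the second. The second implies the first, because a
cyclic term takes the same value on all tuples $(y,\dots,y,x,y,\dots,y)$. So let
$t$ be a Taylor term and let $p>|A|$ be a prime. Keeping $t$ as the only basic
operation, we may assume that $\alg A$ is a $t$-algebra.

The $p$-ary term operations of $\alg A$ form a subalgebra $\alg F$ of
$\alg A^{A^p}$. The map $\sigma$ defined by
\[
(\sigma f)(x_0,x_1,\dots,x_{p-1})=f(x_1,\dots,x_{p-1},x_0)
\]
is an automorphism of $\alg F$ with $\sigma^p=\mathrm{id}$, and its fixed points
are the cyclic term operations of arity $p$. Let $M$ be a minimal nonempty
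$\sigma$-invariant subuniverse of $\alg F$. It is enough to show that $|M|=1$.

\begin{claim}\label{cl:balanced}
$\alg M$ is balanced.
\end{claim}

\begin{proof}
The set $\Delta$ of $\sigma$-invariant distributions on $M$ is compact and convex,
and it contains the uniform distribution. The map $\mu\mapsto t(\mu)$ is given by
polynomials, and it sends $\Delta$ into $\Delta$ because $\sigma$ is an
automorphism. By Brouwer's theorem, $\Delta$ contains a stationary distribution.
Its support is a nonempty $\sigma$-invariant subuniverse, hence all of $M$.
\end{proof}

Suppose that $|M|>1$. Evaluation at a tuple on which two members of $M$ differ is
a homomorphism from $\alg M$ onto a subalgebra of $\alg A$ with at least two
elements. Factoring this subalgebra by a maximal proper congruence, we obtain a
homomorphism $h$ from $\alg M$ onto a simple algebra $\alg B$ with
$2\leq|B|<p$. Consider the homomorphism
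\[
\varphi\colon\alg M\to\alg B^p,\qquad
\varphi(f)=\bigl(h(f),h(\sigma f),\dots,h(\sigma^{p-1}f)\bigr).
\]
Its image $R$ is subdirect, and it is balanced by Claim~\ref{cl:balanced}. By
Corollary~\ref{cor:count}, $|R|$ is a power of $|B|$, so $p$ does not divide
$|R|$.

Since $\varphi(\sigma f)$ is the cyclic shift of $\varphi(f)$, the shift permutes
$R$. Its orbits have size $1$ or $p$, so $R$ contains a constant tuple
$(b,\dots,b)$. The preimage of this tuple under $\varphi$ is nonempty and
$\sigma$-invariant, and it is a subuniverse by idempotence. By minimality it is
all of $M$. Then $h$ is constant, which contradicts $|B|\geq2$. Hence $|M|=1$ and
Theorem~\ref{thm:cyclic} is proved. \qed

\begin{rem}\label{rem:brouwer}
At the cost of a few lines, compactness can replace Brouwer's theorem. Redefine
``balanced'' to mean that there is a nonempty compact set $K$ of positive
distributions with $K\subseteq t(K)$. This property also passes to homomorphic
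images. In Claim~\ref{cl:balanced} take $K=\bigcap_kt^k(\Delta)$, for which
$K\subseteq t(K)$ holds by compactness. By idempotence, each application of $t$
enlarges the support until it is a subuniverse, so the members of $K$ are
positive.

In the proof of Theorem~\ref{thm:indep}, let $\lambda$ be the maximum of
$\|Pf\|^2$ over all $\mu\in K$ and all $f$ of mean zero and norm one for $\mu$.
Again $\lambda<1$, and we may assume $\lambda>0$. Choose a maximizing pair
$(\mu,f)$ in which $f$ takes the fewest values, and write $\mu=t(\nu)$ with
$\nu\in K$. The computation of Claim~\ref{cl:additive}, in the basis belonging to
$\nu$, gives~\eqref{eq:additive} with every nonzero $f_i$ a multiple of a
maximizer for $\nu$. The final contradiction is the same.
\end{rem}

\subsection{Consequences of Theorem~\ref{thm:cyclic}}
The theorem of Mar\'oti and McKenzie and the Hell--Ne\v set\v ril dichotomy are
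deduced from Theorem~\ref{thm:cyclic} in~\cite[Section~4.2]{BK}, and those
deductions apply unchanged. The other main result of~\cite{BK}, the Absorption
Theorem, can now be placed after the cyclic term theorem instead of before it. We
include a proof for completeness. It is a version of Zhuk's argument with centers
(see~\cite{Zhuk21,BBBKZ,Brady}), and we claim no novelty for it.

A subuniverse $Z$ of $\alg A$ is \emph{absorbing} if some term operation takes a
value in $Z$ whenever all but at most one of its arguments lie in $Z$. It is
\emph{proper} if $\emptyset\neq Z\neq A$.

\begin{cor}[Absorption Theorem~\cite{BK}]
An idempotent, locally finite variety $\variety V$ is Taylor if and only if, for
all finite $\alg A,\alg B\in\variety V$ without proper absorbing subuniverses,
every linked $\alg R\leq_S\alg A\times\alg B$ equals $\alg A\times\alg B$.
\end{cor}

\begin{proof}
By Taylor's theorem~\cite{Taylor}, an idempotent variety which is not Taylor
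contains a two-element algebra all of whose operations are projections. Any three
elements of its square violate the condition. Conversely, let $\variety V$ be
Taylor, let $\alg A,\alg B,\alg R$ be as in the statement, and let $c$ be a cyclic
term of $\alg A\times\alg B$.

\begin{claim}\label{cl:center}
Let $\alg C,\alg D\in\{\alg A,\alg B\}$ and $\alg Q\leq_S\alg C\times\alg D$. If
some element of $C$ is adjacent to all of $D$, then $Q=C\times D$.
\end{claim}

The set $N(x)$ of neighbors of $x\in C$ is a nonempty subuniverse of $\alg D$, and
$Z=\{x:N(x)=D\}$ is a nonempty subuniverse of $\alg C$. Let $x'$ be a value of $c$
with one argument $x$ and the others in $Z$. Then
$N(x')\supseteq c(N(x),D,\dots,D)\supseteq N(x)$. The last inclusion is strict
unless $N(x)=D$, since equality and cyclicity make $N(x)$ absorbing. Hence the
term obtained by nesting $c$ to depth $|D|$, with all variables distinct, shows
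that $Z$ is absorbing. So $Z=C$, as claimed.

\begin{claim}\label{cl:pairs}
Let $\alg D\in\{\alg A,\alg B\}$ and $\alg Q\leq_S\alg A\times\alg D$. If any two
elements of $A$ have a common neighbor, then $Q=A\times D$.
\end{claim}

Suppose that any $k\geq2$ elements of $A$ have a common neighbor, and fix
$a_1,\dots,a_{k-1}\in A$. The pairs $(x,y)$ such that $a_1,\dots,a_{k-1},x,y$ have
a common neighbor form a symmetric subuniverse of $\alg A^2$ containing
$\{a_1\}\times A$. By Claim~\ref{cl:center} it is $A^2$, so any $k+1$ elements
have a common neighbor. By induction all of $A$ has one, and
Claim~\ref{cl:center}, applied to the converse of $Q$, proves the claim.

Finally, let $Q\subseteq A^2$ consist of the pairs with a common neighbor in the
graph $R$. It is a reflexive and symmetric subuniverse, and $Q^{\circ2^m}=A^2$ for
some $m$ because $R$ is linked. By Claim~\ref{cl:pairs}, $Q^{\circ2l}=A^2$ implies
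$Q^{\circ l}=A^2$. Therefore $Q=A^2$, and Claim~\ref{cl:pairs} gives
$R=A\times B$.
\end{proof}

\subsection{Arities of cyclic terms}
The assumption $p>|A|$ entered Section~\ref{sect:proof} only to ensure that $p$
does not divide $|B|$. The same proof therefore gives the following.

\begin{cor}
Let $\alg A$ be a $t$-algebra and let $p$ be a prime. If no simple quotient of a
subalgebra of $\alg A$ has size divisible by $p$, then $\alg A$ has a cyclic term
of arity $p$. \qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{ADFS}
N.~Alon, I.~Dinur, E.~Friedgut, and B.~Sudakov.
Graph products, Fourier analysis and spectral techniques.
\emph{Geom. Funct. Anal.}, 14:913--940, 2004.

\bibitem{BBBKZ}
L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk.
Unifying the three algebraic approaches to the CSP via minimal Taylor algebras.
\emph{TheoretiCS}, 3, article 14, 2024. arXiv:2104.11808.

\bibitem{BK}
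L.~Barto and M.~Kozik.
Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\emph{Log. Methods Comput. Sci.}, 8(1:07):1--26, 2012.

\bibitem{BKMMN}
L.~Barto, M.~Kozik, M.~Mar\'oti, R.~McKenzie, and T.~Niven.
Congruence modularity implies cyclic terms for finite algebras.
\emph{Algebra Universalis}, 61:365--380, 2009.

\bibitem{Bod}
M.~Bodirsky.
Graph homomorphisms and universal algebra. arXiv:2602.14243, 2026.

\bibitem{Brady}
Z.~Brady.
Notes on CSPs and polymorphisms. arXiv:2210.07383, 2022.

\bibitem{BR}
J.~Brown-Cohen and P.~Raghavendra.
Combinatorial optimization algorithms via polymorphisms. arXiv:1501.01598, 2015.

\bibitem{Bul}
A.~Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. 58th FOCS}, pages 319--330, 2017.

\bibitem{BJK}
A.~Bulatov, P.~Jeavons, and A.~Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM J. Comput.}, 34:720--742, 2005.

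\bibitem{BS}
S.~Burris and H.~P. Sankappanavar.
\emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem{FV}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction:
a study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28:57--104, 1998.

\bibitem{KS}
G.~Kun and M.~Szegedy.
A new line of attack on the dichotomy conjecture.
\emph{European J. Combin.}, 52:338--367, 2016.

\bibitem{MM}
M.~Mar\'oti and R.~McKenzie.
Existence theorems for weakly symmetric operations.
\emph{Algebra Universalis}, 59:463--489, 2008.

\bibitem{MO}
S.~Meyer and J.~Opr\v sal.
A topological proof of the Hell--Ne\v set\v ril dichotomy. arXiv:2409.12627, 2024.

\bibitem{Taylor}
W.~Taylor.
Varieties obeying homotopy laws.
\emph{Canad. J. Math.}, 29:498--527, 1977.

\bibitem{Wit}
H.~S. Witsenhausen.
On sequences of pairs of dependent random variables.
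\emph{SIAM J. Appl. Math.}, 28:100--113, 1975.

\bibitem{Zhuk20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J. ACM}, 67(5), article 30, 2020.

\bibitem{Zhuk21}
D.~Zhuk.
Strong subalgebras and the constraint satisfaction problem. arXiv:2005.00593, 2020.

\end{thebibliography}

\end{document}
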